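\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
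\newcommand{\wt}{\widetilde}

\begin{document}

\title[Isolated simplices and relative hyperbolicity]{Isolated simplices and relative hyperbolicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Zimmer proved that a convex co-compact subgroup of $\PGL_d(\Rb)$ is hyperbolic relative to virtually Abelian subgroups of rank at least two exactly when the maximal properly embedded simplices in its convex core are isolated. We give a short proof of this theorem and of its extension to naive convex co-compact groups. The proof rests on one compactness statement about tuples of vectors in the cone over the domain. This statement first separates the simplices from one another, and then shows that triangles are thin relative to them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A properly convex domain $\Omega\subset\Pb(\Rb^d)$ carries the Hilbert metric $H_\Omega$, which is invariant under the group $\Aut(\Omega)\leq\PGL_d(\Rb)$ of projective maps preserving $\Omega$. Danciger, Gu\'eritaud and Kassel used such domains to extend convex co-compactness beyond rank one. For a discrete group $\Lambda\leq\Aut(\Omega)$, let $\Lc_\Omega(\Lambda)\subset\partial\Omega$ consist of the accumulation points of all the orbits $\Lambda p$ with $p\in\Omega$, and let $\Cc_\Omega(\Lambda)$ be its convex hull in $\Omega$.

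\begin{definition}[\cite{DGK}]
An infinite discrete group $\Lambda\leq\Aut(\Omega)$ is \emph{convex co-compact} when $\Cc_\Omega(\Lambda)$ is non-empty and has compact quotient by $\Lambda$.
\end{definition}

In this geometry the role of flats is played by simplices.

\begin{definition}
A \emph{$k$-dimensional simplex} is a set $S=\{[\sum t_ix_i]:t_0,\dots,t_k>0\}$, where $x_0,\dots,x_k\in\Rb^d$ are linearly independent. Its \emph{vertices} are the points $[x_i]$. It is \emph{properly embedded} in a closed convex set $\Cc\subset\Omega$ if $S\subset\Cc$ and $\partial S\subset\partial\Omega$. It is \emph{maximal} if no other simplex properly embedded in $\Cc$ contains it.
\end{definition}

A convex co-compact group is word hyperbolic exactly when $\Cc_\Omega(\Lambda)$ has no properly embedded simplex of dimension at least two \cite{B2004,DGK}. Danciger, Gu\'eritaud and Kassel asked when it is hyperbolic relative to virtually Abelian subgroups. Islam and Zimmer gave the following answer, and our purpose is to prove it by a short and direct argument.

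\begin{theorem}[{\cite[Theorem 1.7]{IZ}}; see Section~\ref{sec:cc}]\label{thm:cc}
Let $\Lambda\leq\Aut(\Omega)$ be convex co-compact. Write $\Sc_{\max}$ for the set of maximal properly embedded simplices of dimension at least two in $\Cc_\Omega(\Lambda)$. These conditions are equivalent:
\begin{enumerate}
\item $\Sc_{\max}$ is closed and discrete for the local Hausdorff topology of $H_\Omega$;
\item the space $(\Cc_\Omega(\Lambda),H_\Omega)$ is hyperbolic relative to $\Sc_{\max}$;
\item this space is hyperbolic relative to some set of properly embedded simplices of dimension at least two;
\item the group $\Lambda$ is hyperbolic relative to a collection of virtually Abelian subgroups of rank at least two.
\end{enumerate}
\end{theorem}

Here the local Hausdorff topology is that of Hausdorff convergence on bounded sets.

\subsection{Naive convex co-compact subgroups}

The argument also covers the more general setting of \cite{IZ}. One calls $(\Omega,\Cc,\Lambda)$ a \emph{naive convex co-compact triple} if $\Lambda\leq\Aut(\Omega)$ is infinite and discrete, and $\Cc\subset\Omega$ is a non-empty closed convex $\Lambda$-invariant set with compact quotient. Convex co-compact groups give examples, with $\Cc=\Cc_\Omega(\Lambda)$. For $X\subset\Cc$ put $\Nc_r(X)=\{p\in\Cc:H_\Omega(p,X)<r\}$.

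\begin{definition}
By a \emph{family} we mean a set $\Sc$ of simplices of dimension at least two that are properly embedded in $\Cc$. A family is
\begin{enumerate}
\item \emph{isolated} if it is closed and discrete for the local Hausdorff topology;
\item \emph{strongly isolated} if, for each $r$, the sets $\Nc_r(S)\cap\Nc_r(S')$ with $S\neq S'$ in $\Sc$ have uniformly bounded diameter;
\item \emph{coarsely complete}, with constant $D$, if each properly embedded simplex of dimension at least two in $\Cc$ lies in $\Nc_D(S)$ for some $S\in\Sc$.
\end{enumerate}
The triple has \emph{coarsely isolated simplices} if some $\Lambda$-invariant family of maximal simplices is isolated and coarsely complete.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.13]{IZ}}; see Section~\ref{sec:ncc}]\label{thm:ncc}
For a naive convex co-compact triple $(\Omega,\Cc,\Lambda)$, these conditions are equivalent:
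\begin{enumerate}
\item the triple has coarsely isolated simplices;
\item the space $(\Cc,H_\Omega)$ is hyperbolic relative to some family;
\item the group $\Lambda$ is hyperbolic relative to a collection of virtually Abelian subgroups of rank at least two.
\end{enumerate}
\end{theorem}

The substance of both theorems lies in the next two statements, which correspond to \cite[Theorems 1.17 and 1.18]{IZ}. Both concern a naive convex co-compact triple.

\begin{theorem}[see Section~\ref{sec:strong}]\label{thm:strong}
If the triple has coarsely isolated simplices, then some family is strongly isolated and coarsely complete.
\end{theorem}

\begin{theorem}[see Section~\ref{sec:cone}]\label{thm:relhyp}
The space $(\Cc,H_\Omega)$ is hyperbolic relative to a family $\Sc$ if and only if $\Sc$ is strongly isolated and coarsely complete.
\end{theorem}

Islam and Zimmer also establish further properties of these groups and of the boundary \cite[Theorems 1.8 and 1.19]{IZ}. We do not need those results and do not set out to reprove them.

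\subsection{Earlier work}

The proof in \cite{IZ} has three main components. Strong isolation comes from a structure theorem for opposite faces of periodic simplices and a study of the faces of a minimal counterexample \cite[Sections 7--10]{IZ}. Relative hyperbolicity comes from half triangles, linear projections and a modification of Sisto's criterion \cite{Sisto}; see \cite[Sections 6, 11, 13 and Appendix A]{IZ}. The passage from groups to simplices uses the projective flat torus theorem \cite{IZflat}. Later, Weisman \cite{W} and Islam--Zimmer \cite{IZstructure} treated general peripheral subgroups through Yaman's dynamical criterion \cite{Y}. This gives another route to the second component, but it takes strong isolation, or disjointness of limit sets, as a hypothesis.

We replace all three components. Besides classical facts about Hilbert metrics and group actions, we quote only four general properties of relatively hyperbolic spaces (Theorem~\ref{thm:DS}). The implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:cc} uses none of the four.

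Several of our ideas are borrowed. Producing simplices by recentering goes back to Benz\'ecri \cite{Benzecri} and Benoist \cite{B2004}. The model for the whole subject is the work of Hruska--Kleiner \cite{HK} on CAT(0) spaces with isolated flats. The principle that a nearby flat cannot change along a connected set appears there and in \cite[Section 11]{IZ}, and relatively thin triangles were studied by Hruska \cite{Hruska}. Section~\ref{sec:cone} follows Kapovich--Leeb \cite{KL} and \cite[Lemmas 3.3.4 and 3.3.5]{HK}, with germs of segments in place of spaces of directions. From \cite{IZ} we take the ideas of sliding vertices within faces, discarding simplices that are not coarsely maximal, bounding the faces at vertices, and centering the vertices. Proposition~\ref{prop:abelian} is a variant of \cite[Theorem 6.1]{IZflat}, which is also proved by induction on dimension. The new ingredients are the deep configurations described next, their use in all dimensions, and the resulting proofs.

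\subsection{Outline of the paper}

Sections~\ref{sec:notation} and~\ref{sec:background} fix notation. In Sections~\ref{sec:frames} and~\ref{sec:label} we call a tuple of vectors in the cone over $\overline\Cc$ \emph{deep} if no entry is dominated by a large multiple of the sum of the others. Limits of deeper and deeper tuples span properly embedded simplices. Under a suitable isolation hypothesis, each deep tuple therefore selects one nearby member of a coarsely complete family, and the selection is locally constant (Proposition~\ref{prop:label}).

This proposition is applied twice. For Theorem~\ref{thm:strong}, suppose two simplices coarsely share a $k$-dimensional simplex. We join them by a path of deep tuples with $k+2$ entries, and a downward induction on $k$ shows that they coincide. For Theorem~\ref{thm:relhyp}, we note that the deep triples spanning a given triangle form a connected set. The triangle is then thin relative to a single simplex (Section~\ref{sec:triangles}), and tree-gradedness of the asymptotic cones follows from the definition. Section~\ref{sec:groups} relates simplices to Abelian subgroups, and the last two sections assemble the proofs.

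\section{Notation and conventions}\label{sec:notation}

\subsection{The cone order and the Hilbert metric}

Let $K\subset\Rb^d$ be one of the two closed convex cones over $\overline\Omega$, and let $K^\circ$ be its interior. Points of $\overline\Omega$ are always lifted to $K$. Write $u\leq v$ if $v-u\in K$. Since $K$ contains no line, the inequalities $0\leq u\leq v$ bound the norm of $u$ by a constant times that of $v$. For non-zero $u,v\in K$ set
\[
m(u,v)=\inf\{t>0:u\leq tv\},\qquad H([u],[v])=\tfrac12\log\big(m(u,v)\,m(v,u)\big)\in[0,\infty].
\]
Thus $H(x,y)\leq r$ exactly when $x,y$ have lifts with $u\leq v\leq e^{2r}u$. We write $u\asymp v$ if $H([u],[v])<\infty$.

We use the following classical facts \cite{N,M}. On $\Omega$ we have $H=H_\Omega$. More generally, $F(x)=\{y:H(x,y)<\infty\}$ is the open face of $\overline\Omega$ containing $x$. It is a properly convex domain in its span, and $H$ restricts to its Hilbert metric. This metric is proper and induces the usual topology, segments are geodesics for it, and $\Aut(F(x))$ acts properly. The function $m$ is continuous on the cone over a face. If $y\in\partial F(x)$, then $F(y)\subset\partial F(x)$.

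\begin{observation}\label{obs:basic}\
\begin{enumerate}
\item $H$ is lower semicontinuous on $\overline\Omega\times\overline\Omega$.
\item If $H(x_i,y_i)\leq r$ for $0\leq i\leq k$, then each point in the convex hull of the $x_i$ is within $r$ of the convex hull of the $y_i$. In particular, balls and neighborhoods of convex sets are convex.
\item If $u_i\asymp v_i$ for all $i$, then $\sum u_i\asymp\sum v_i$. If $u\in K^\circ$, and $v\asymp u$ or $v\geq u$, then $v\in K^\circ$.
\end{enumerate}
\end{observation}

\begin{proof}
Inequalities of the form $u\leq v\leq e^{2r}u$ survive limits and non-negative linear combinations, and $K^\circ+K\subset K^\circ$.
\end{proof}

Two points $p,q$ of one face have \emph{balanced lifts} $a,b$, meaning that $m(a,b)=m(b,a)=e^{H(p,q)}$. These can be chosen continuously in $(p,q)$, and
\begin{equation}\label{eq:balanced}
H(p,q)>\log R\quad\Longrightarrow\quad a\not\leq Rb\ \text{ and }\ b\not\leq Ra.
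\end{equation}

\subsection{Standing assumptions}

From now on $(\Omega,\Cc,\Lambda)$ is a naive convex co-compact triple, and \emph{simplex} means a simplex properly embedded in $\Cc$. Let $K_\Cc\subset K$ be the closed cone over $\overline\Cc$. For $G\leq\Lambda$, let $\wt G\leq\GL_d(\Rb)$ consist of all lifts of elements of $G$ that preserve $K$. Normalizing determinants gives $\wt G\cong G\times\Rb_{>0}$. The group $\wt\Lambda$ preserves $\leq$ and acts co-compactly on $K_\Cc\cap K^\circ$.

\section{Background on relative hyperbolicity}\label{sec:background}

We use the same definition as \cite{IZ}, which is due to Dru\c{t}u and Sapir \cite{DS}. A complete geodesic space is \emph{tree-graded} with respect to a collection of closed geodesic subsets, called pieces, if
\begin{itemize}
\item[(T1)] different pieces share at most one point, and
\item[(T2)] each simple loop made of three geodesics lies in a piece.
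\end{itemize}
A complete geodesic space $X$ is \emph{hyperbolic relative to} a collection of subsets $(X_i)_{i\in I}$ if each asymptotic cone of $X$ is tree-graded with respect to the non-empty ultralimits $\lim_\omega X_{i_n}$. Here two index sequences that differ $\omega$-almost everywhere count as giving different pieces. A finitely generated group is \emph{hyperbolic relative to} subgroups $\Gamma_1,\dots,\Gamma_l$ if its Cayley graph is hyperbolic relative to their left cosets.

\begin{theorem}[Dru\c{t}u--Sapir]\label{thm:DS}
Let $X$ be hyperbolic relative to $(X_i)_{i\in I}$.
\begin{enumerate}
\item \cite[Theorem 4.1]{DS} For each $r$, the intersections of the $r$-neighborhoods of $X_i$ and $X_j$, for $i\neq j$, have uniformly bounded diameter.
\item \cite[Lemma 4.15]{DS} There is $r$ such that each geodesic with endpoints in $X_i$ stays within $r$ of $X_i$.
\item \cite[Proposition 5.4 and Corollary 5.8]{DS} For $k\geq2$, each quasi-isometric embedding $\Rb^k\to X$ has image in the $r$-neighborhood of some $X_i$, where $r$ depends only on $k$ and the quasi-isometry constants.
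\item \cite[Theorem 5.1]{DS} Let $f\colon X\to X'$ be a quasi-isometry to a complete geodesic space. If the sets $X_i'\subset X'$ are at uniformly bounded Hausdorff distance from the sets $f(X_i)$, then $X'$ is hyperbolic relative to $(X_i')_{i\in I}$.
\end{enumerate}
\end{theorem}

\part{Deep configurations}

\section{Frames and simplices}\label{sec:frames}

\begin{definition}
A \emph{$k$-configuration} is a tuple $\bx=(x_0,\dots,x_k)$ of vectors in $K_\Cc$ whose sum $s(\bx)$ lies in $K^\circ$. Put $\hat x_i=s(\bx)-x_i$. For $R\geq1$, we call $\bx$
\begin{enumerate}
\item \emph{$R$-deep} if $x_i\not\leq R\hat x_i$ for every $i$;
\item a \emph{frame} if $\hat x_i\notin K^\circ$ for every $i$.
\end{enumerate}
For $\rho\geq1$ we also set
\[
\Delta(\bx)=\Big\{\Big[\sum t_ix_i\Big]:t_i>0\Big\},\qquad
\Delta_\rho(\bx)=\Big\{\Big[\sum t_ix_i\Big]:1\leq t_i\leq\rho\Big\}.
\]
\end{definition}

Being $R$-deep is an open and $\wt\Lambda$-invariant condition, which gets stronger as $R$ grows. If $x_i\leq R\hat x_i$, then
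\begin{equation}\label{eq:shallow}
\hat x_i\leq s(\bx)\leq(R+1)\hat x_i,
\end{equation}
so $\hat x_i\in K^\circ$. Hence a frame is $R$-deep for every $R$. The sets $\Delta_\rho(\bx)\subset\Cc$ are compact, depend continuously on $\bx$, and exhaust $\Delta(\bx)$.

\begin{lemma}\label{lem:frame}
If $\bx$ is a frame, then $\Delta(\bx)$ is a simplex with vertices $[x_i]$, and it equals $\Omega\cap\Pb(\Span\bx)$. Conversely, any lifts of the vertices of a simplex form a frame.
\end{lemma}

\begin{proof}
Since $\hat x_i\in\partial K$, some non-zero linear form $\phi_i$ is non-negative on $K$ and vanishes at $\hat x_i$. Then $\phi_i(x_j)=0$ for $j\neq i$, while $\phi_i(x_i)=\phi_i(s(\bx))>0$. So the $x_i$ are linearly independent. Moreover $\sum t_ix_i$ lies in $K$ exactly when all $t_i\geq0$, and in $K^\circ$ exactly when all $t_i>0$. The converse restates the condition $\partial S\subset\partial\Omega$.
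\end{proof}

The proof shows that on the span of a frame, $\leq$ is the coordinatewise order. This has two consequences for a simplex $S=\Delta(\bx)$. First, the coordinates $\log t_i$ identify $S$ isometrically with a normed space that depends only on $\dim S$, and automorphisms fixing the vertices act by translations. Second, for $p\in\overline S$ the set $\overline S\cap F(p)$ is the open face of $S$ containing $p$. It equals $\{p\}$ if $p$ is a vertex. Otherwise it contains a straight bi-infinite geodesic of $F(p)$ through $p$.

For simplices $E$ and $S$, write $E\preceq S$ if $E\subset\Nc_r(S)$ for some $r$. Call them \emph{parallel} if $E\preceq S$ and $S\preceq E$.

\begin{lemma}\label{lem:slide}
Let $\bx$ be a frame and let $E=\Delta(\bx)$.
\begin{enumerate}
\item If $y_i\in K_\Cc$ and $H([x_i],[y_i])\leq r$ for all $i$, then $\by$ is a frame and $\Delta(\by)$ is within Hausdorff distance $r$ of $E$.
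\item If $E\subset\Nc_r(S)$ for a simplex $S$, then there is such a frame $\by$ with all $[y_i]\in\overline S$. Hence $\dim E\leq\dim S$. If the dimensions agree, then the $[y_i]$ are the vertices of $S$, and $E$ is parallel to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Observation~\ref{obs:basic}(2) and (3). In part (2), lower semicontinuity provides the points $[y_i]$. Then $\Delta(\by)\subset S$. Both are intersections of $\Omega$ with projective subspaces, so they coincide if their dimensions agree.
\end{proof}

\begin{lemma}[Recentering]\label{lem:recenter}
For each $n$ let $\bx^n$ be an $n$-deep $k$-configuration. Along a subsequence, there are $g_n\in\wt\Lambda$ such that $g_n\bx^n$ converges to a frame. If the points $[s(\bx^n)]$ lie in a compact subset of $\Cc$, the $g_n$ can be taken to be scalars.
\end{lemma}

\begin{proof}
Choose $g_n$ and a subsequence so that $g_ns(\bx^n)$ converges in $K^\circ$. Since $0\leq g_nx_i^n\leq g_ns(\bx^n)$, we may assume that $g_n\bx^n$ converges to a configuration $\bx$. If $\hat x_i\in K^\circ$, then $R\hat x_i-x_i\in K^\circ$ for some $R$. The same would then hold for $g_n\bx^n$ with $n\geq R$ large, although this configuration is $n$-deep.
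\end{proof}

\begin{corollary}\label{cor:finite}
A family is isolated if and only if it is locally finite, that is, each compact set meets finitely many members. A strongly isolated family is locally finite.
\end{corollary}

\begin{proof}
A locally finite family is clearly closed and discrete. Suppose instead that infinitely many members meet a compact set. By Lemma~\ref{lem:recenter}, there are distinct members $S_n$ with frames converging to a frame $\bx$. By Lemma~\ref{lem:frame}, $S_n\to\Delta(\bx)$ in the local Hausdorff topology, so the family is not isolated. Also $\diam(\Nc_1(S_n)\cap\Nc_1(S_{n+1}))\to\infty$, so it is not strongly isolated.
\end{proof}

Since $\Lambda$ acts co-compactly, a locally finite invariant family has finitely many orbits.

\section{The simplex selected by a deep configuration}\label{sec:label}

\begin{definition}
A family $\Sc$ is \emph{$k$-isolated} if for each $r$ there is $\rho$ with this property: for every $\rho$-deep $k$-configuration $\bx$, at most one $S\in\Sc$ satisfies $\Delta_\rho(\bx)\subset\Nc_r(S)$.
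\end{definition}

\begin{observation}\label{obs:kiso}
Every family is $d$-isolated. A $1$-isolated family is strongly isolated. A strongly isolated family is $k$-isolated for all $k\geq1$.
\end{observation}

\begin{proof}
No frame has $d+1$ entries, so by Lemma~\ref{lem:recenter} there are no $\rho$-deep $d$-configurations once $\rho$ is large.

Next, let $p,q\in\Nc_r(S)\cap\Nc_r(S')$ with $H(p,q)>\log\rho$. By \eqref{eq:balanced}, their balanced lifts form a $\rho$-deep $1$-configuration $\bx$. By convexity, $\Delta_\rho(\bx)\subset[p,q]$ lies in both neighborhoods. This gives the second assertion.

Finally, simplices of positive dimension are unbounded. So by Lemma~\ref{lem:recenter}, the infimum of $\diam\Delta_\rho(\bx)$ over all $\rho$-deep $k$-configurations tends to infinity with $\rho$. This gives the third.
\end{proof}

\begin{proposition}\label{prop:label}
Let $k\geq2$, and let $\Sc$ be $k$-isolated and coarsely complete with constant $D$. There are $R\geq1$ and a locally constant map $\bx\mapsto S(\bx)\in\Sc$, defined on the space of $R$-deep $k$-configurations, such that
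\begin{enumerate}
\item $[s(\bx)]\in\Nc_{D+1}(S(\bx))$, and
\item if $\Delta(\bx)\subset S$ with $S\in\Sc$, then $S(\bx)=S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the $\rho$ that $k$-isolation provides for $r=D+1$. We claim that, for some $R\geq\rho$, every $R$-deep $k$-configuration $\bx$ satisfies
\begin{equation}\label{eq:label}
\Delta_\rho(\bx)\subset\Nc_{D+1}(S)\quad\text{for some }S\in\Sc.
\end{equation}
Otherwise, take $n$-deep counterexamples $\bx^n$ and recenter so that $g_n\bx^n$ converges to a frame $\bx$. For large $n$, the set $\Delta_\rho(\bx^n)$ lies in the $1$-neighborhood of the simplex $g_n^{-1}\Delta(\bx)$. This simplex lies in the $D$-neighborhood of a member of $\Sc$, a contradiction.

By the choice of $\rho$, the simplex in \eqref{eq:label} is unique. Call it $S(\bx)$; then (1) and (2) hold. The inclusion \eqref{eq:label} of a compact set in an open subset of $\Cc$ persists when $\bx$ is perturbed. So $S(\bx)$ is locally constant.
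\end{proof}

To apply the proposition we need connected sets of deep configurations. The next two lemmas supply them.

\begin{lemma}\label{lem:split}
Let $(y_0,\dots,y_k)$ be a frame. Let $a,b\in K_\Cc$ satisfy $a\asymp b\asymp y_0$, $a\not\leq Rb$ and $b\not\leq Ra$. Then
\[
(a,b,\epsilon y_1,\dots,\epsilon y_k)
\]
is an $R$-deep $(k+1)$-configuration for all small $\epsilon>0$. If $a$, $b$ and $\by$ depend continuously on $t\in[0,1]$, a single $\epsilon$ works for all $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slide}(1), $(a+b,\epsilon y_1,\dots,\epsilon y_k)$ is a frame. This gives the conditions on the last $k$ entries for every $\epsilon>0$. The conditions on the first two entries hold when $\epsilon=0$ and are open in $(\epsilon,t)$.
\end{proof}

\begin{lemma}\label{lem:connected}
For a configuration $\bx$ and $R\geq1$, the set $U$ of those $t\in(0,\infty)^{k+1}$ for which $(t_0x_0,\dots,t_kx_k)$ is $R$-deep is connected.
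\end{lemma}

\begin{proof}
Let $t,t'\in U$, and let $\tau=\min(t,t')$ be their coordinatewise minimum. Fix $i$, and say $\tau_i=t_i$. If $\tau_ix_i\leq R\sum_{j\neq i}\tau_jx_j$, then $t_ix_i\leq R\sum_{j\neq i}t_jx_j$, which is false. So $\tau\in U$. Since $U$ is invariant under scaling, the path $\lambda\mapsto\min(t,\lambda t')$, $\lambda>0$, stays in $U$. It equals $t$ for large $\lambda$ and $\lambda t'$ for small $\lambda$.
\end{proof}

In the language of \cite{DevS}, the set $\log U$ is tropically convex.

\part{The naive convex co-compact case}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

Let $\Sc_0$ be an isolated, coarsely complete, invariant family. It is locally finite and has finitely many orbits.

\subsection{Choosing the family}

Call a simplex $S$ \emph{coarsely maximal} if every simplex $T\succeq S$ has the same dimension as $S$. Any such $T$ is then parallel to $S$, by Lemma~\ref{lem:slide}(2). Let $\Sc_1$ be the invariant family of coarsely maximal members of $\Sc_0$.

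Given $S\in\Sc_0$, pick a simplex $T\succeq S$ of largest dimension, and then $S'\in\Sc_0$ with $T\preceq S'$. Then $S'\in\Sc_1$ and $S\preceq S'$. As $\Sc_0$ has finitely many orbits, it follows that $\Sc_1$ is coarsely complete, say with constant $D$.

\begin{lemma}\label{lem:vertex}
The sets $\overline\Cc\cap F(v)$, where $v$ is a vertex of a member of $\Sc_1$, have uniformly bounded diameter.
\end{lemma}

\begin{proof}
There are finitely many orbits, so it suffices to treat one simplex $S=\Delta(y_0,\dots,y_k)\in\Sc_1$ and the vertex $v=[y_0]$. Suppose that $\overline\Cc\cap F(v)$ is unbounded. By \eqref{eq:balanced} and Lemma~\ref{lem:split}, there are $n$-deep configurations
\[
\bz^n=(a_n,b_n,\epsilon_ny_1,\dots,\epsilon_ny_k),\qquad a_n\asymp b_n\asymp y_0.
\]
The simplex $E_n=\Delta(a_n+b_n,y_1,\dots,y_k)$ is parallel to $S$. Choose $S_n\in\Sc_1$ with $E_n\subset\Nc_D(S_n)$. Then $S\preceq S_n$, so $\dim S_n=k$.

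Recenter so that $g_n\bz^n$ converges to a frame $\bz=(z_0,\dots,z_{k+1})$. The simplices $g_nS_n\in\Sc_1$ meet a fixed compact set, so we may assume they all equal one simplex $S'$. Now $E=\Delta(z_0+z_1,z_2,\dots,z_{k+1})$ is a $k$-dimensional simplex, and its points are limits of points of $g_nE_n$. So $E\preceq S'$. The dimensions agree, so $S'\preceq E\subset\Delta(\bz)$. Since $\dim\Delta(\bz)=k+1$, this contradicts the coarse maximality of $S'$.
\end{proof}

By Lemmas~\ref{lem:slide} and~\ref{lem:vertex}, parallel members of $\Sc_1$ are at uniformly bounded Hausdorff distance. Form $\Sc$ by choosing one member of $\Sc_1$ from each parallelism class. Then $\Sc$ is coarsely complete, and $S\not\preceq S'$ for distinct $S,S'\in\Sc$.

\subsection{The induction}

By Observation~\ref{obs:kiso}, the following lemma completes the proof of Theorem~\ref{thm:strong}.

\begin{lemma}
If $k\geq1$ and $\Sc$ is $(k+1)$-isolated, then $\Sc$ is $k$-isolated.
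\end{lemma}

\begin{proof}
Suppose not. Then there are $r$, $n$-deep $k$-configurations $\bx^n$, and members $S_n\neq S_n'$ of $\Sc$ with $\Delta_n(\bx^n)\subset\Nc_r(S_n)\cap\Nc_r(S_n')$. Recenter so that $g_n\bx^n$ converges to a frame $\bx$. As $\Sc_1$ is locally finite, we may assume that $g_nS_n$ and $g_nS_n'$ do not depend on $n$. Then $\Delta(\bx)$ lies in the $(r+1)$-neighborhood of each. Translating back by one of the $g_n^{-1}$, we obtain distinct $S,S'\in\Sc$ and a $k$-dimensional simplex $E$ with $E\preceq S$ and $E\preceq S'$.

By Lemma~\ref{lem:slide}(2), there are frames $\by,\by'$ with $[y_i]\in\overline S$, $[y_i']\in\overline{S'}$ and $y_i\asymp y_i'$ for all $i$. If every $[y_i]$ were a vertex of $S$, then all vertices would occur, because $s(\by)\in K^\circ$. This would give $S=\Delta(\by)\preceq S'$, which is false. So we may assume that $p=[y_0]$ is not a vertex of $S$. Put $F=F(p)$. Then $\overline S\cap F$ is unbounded. By Lemma~\ref{lem:vertex}, the point $p'=[y_0']\in F$ is not a vertex of $S'$. So $\overline{S'}\cap F$ contains a straight bi-infinite geodesic through $p'$.

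Let $R$ be given by Proposition~\ref{prop:label} for $(k+1)$-configurations, and put $\ell=\log R$. Choose $q\in\overline S\cap F$ with $H(q,[p,p'])>\ell$. The closed ball of radius $\ell$ about $q$ is convex and misses $p'$. It therefore misses one of the two rays into which $p'$ divides the geodesic. On that ray choose $q'$ with $H(q',[q,p'])>\ell$. Now move one point at a time along a segment:
\[
(q,p)\ \longrightarrow\ (q,p')\ \longrightarrow\ (q,q')\ \longrightarrow\ (p',q').
\]
This is a path of pairs in $\overline\Cc\cap F$ whose two points are always more than $\ell$ apart. It starts with a pair in $\overline S$ and ends with a pair in $\overline{S'}$.

Let $(a_t,b_t)$, $t\in[0,1]$, be continuous balanced lifts of this path. The tuples $\by^t=(1-t)\by+t\by'$ are frames by Lemma~\ref{lem:slide}(1). By \eqref{eq:balanced} and Lemma~\ref{lem:split}, for small $\epsilon$ the tuples
\[
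\bz^t=(a_t,b_t,\epsilon y_1^t,\dots,\epsilon y_k^t)
\]
form a path of $R$-deep $(k+1)$-configurations. We have $\Delta(\bz^0)\subset S$ and $\Delta(\bz^1)\subset S'$. So Proposition~\ref{prop:label} gives $S=S(\bz^0)=S(\bz^1)=S'$, a contradiction.
\end{proof}

\section{Triangles are thin relative to simplices}\label{sec:triangles}

In this section $\Sc$ is any strongly isolated family that is coarsely complete with constant $D$. Triangles have vertices in $\Cc$ and straight sides. A point on one side of a triangle is \emph{$\delta$-exposed} if its distance to each of the other two sides is at least $\delta$.

\begin{proposition}\label{prop:thin}
There is $\delta>0$ with this property: if a triangle has $\delta$-exposed points, then they all lie in $\Nc_\delta(S)$ for a single $S\in\Sc$.
\end{proposition}

\begin{proof}
By Observation~\ref{obs:kiso}, Proposition~\ref{prop:label} applies with $k=2$. Let $R$ be its constant, and put $r=\log(R+1)$ and $\delta=2r+D+1$. A triangle with collinear vertices has no exposed points, so let $x,y,z$ be non-collinear, with lifts $u_0,u_1,u_2$.

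Call a point $q$ of the filled triangle \emph{central} if its distance to each side is at least $r$. Then $q=[s(\bx)]$ for some $\bx=(t_0u_0,t_1u_1,t_2u_2)$ with all $t_i>0$. The points $[\hat x_i]$ lie on the sides, so \eqref{eq:shallow} shows that $\bx$ is $R$-deep. By Lemma~\ref{lem:connected}, the simplex $S(\bx)$ is the same for all central points. Call it $S$. Then all central points lie in $\Nc_{D+1}(S)$.

It remains to find a central point at distance $r$ from a given $\delta$-exposed point, say $p\in[x,y]$. In the plane of the triangle, the closed ball of radius $r$ about $p$ is a compact convex neighborhood of $p$ that misses $[y,z]\cup[z,x]$. So its boundary meets the filled triangle in an arc $\alpha$ running from $[x,p]$ to $[p,y]$. The open sets $\Nc_r([x,p])$ and $\Nc_r([p,y])$ both meet $\alpha$. They have no common point $q$ on $\alpha$: the open ball of radius $r$ about $q$ would meet both segments, and by convexity it would contain $p$. Since $\alpha$ is connected, some $q\in\alpha$ lies in neither set. This point has distance at least $r$ from $[x,y]$, and at least $\delta-r\geq r$ from the other sides. So it is central.
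\end{proof}

\begin{lemma}\label{lem:segment}
There is $M$ with this property. Let $S\in\Sc$, $x,y\in S$ and $z\in\Cc$. Then every $w\in[x,z]$ with $H(w,z)\geq H(y,z)+M$ lies in $\Nc_M(S)$.
\end{lemma}

\begin{proof}
Choose $M>2\delta$ so that $\diam(\Nc_\delta(S)\cap\Nc_\delta(S'))<M-2\delta$ for all distinct $S,S'\in\Sc$. Suppose that $H(w,S)\geq M$. Every point of $[y,z]$ is within $H(y,z)$ of $z$, so $w$ is an $M$-exposed point of the triangle $xyz$. Let $S'$ be the simplex that Proposition~\ref{prop:thin} gives for this triangle. Then $w\in\Nc_\delta(S')$, so $S'\neq S$.

Every point of $[y,z]$ has distance at least $H(x,z)-H(y,z)\geq H(x,w)+M$ from $x$. So there is $v\in[x,y]$ with $H(x,v)=H(x,w)$, and $H(v,[y,z])\geq M$. For $u\in[x,z]$ we have
\[
H(u,w)=|H(x,u)-H(x,v)|\leq H(u,v),
\]
and therefore $M\leq H(v,w)\leq2H(u,v)$. Thus $v$ is $M/2$-exposed. The points of $[x,y]$ within $M/2-\delta$ of $v$ are then $\delta$-exposed. They form a segment of length $M-2\delta$ in $S\cap\Nc_\delta(S')$, contrary to the choice of $M$.
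\end{proof}

\section{Proof of Theorem~\ref{thm:relhyp}}\label{sec:cone}

If $\Cc$ is hyperbolic relative to $\Sc$, then $\Sc$ is strongly isolated by Theorem~\ref{thm:DS}(1). It is coarsely complete by Theorem~\ref{thm:DS}(3), since all simplices of a given dimension are isometric to one normed space.

Conversely, let $\Sc$ be strongly isolated and coarsely complete. Let $(Y,\dist)$ be an asymptotic cone of $\Cc$, taken along an ultrafilter $\omega$. For points $x=(x_n)$ and $y=(y_n)$ of $Y$, define the geodesic $[x,y]=\lim_\omega[x_n,y_n]$. By Observation~\ref{obs:basic}(2), it does not depend on the representing sequences. In particular, if $p,q\in[x,y]$, then $[p,q]$ is the subarc of $[x,y]$ between them.

The pieces are the non-empty sets $\lim_\omega S_n$ with $S_n\in\Sc$. Each is closed and contains the segment between any two of its points. (Unless $\Sc$ is empty, they cover $Y$, by coarse completeness and co-compactness.) A point that lies on exactly one side of a triangle in $Y$ is represented by points that are $\delta$-exposed for $\omega$-almost every $n$. So Proposition~\ref{prop:thin} gives:
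\begin{itemize}
\item[$(*)$] The points lying on exactly one side of a triangle $[x,y]\cup[y,z]\cup[z,x]$ in $Y$, if there are any, belong to a single piece.
\end{itemize}

\subsection{Property (T1)}

Suppose $\lim_\omega S_n$ and $\lim_\omega S_n'$ share points $x\neq y$. Represent these by $x_n,y_n\in S_n$, and also by $x_n',y_n'\in S_n'$. Along $\omega$, the length of $[x_n,y_n']$ tends to infinity, and $H(x_n,x_n')$ and $H(y_n,y_n')$ are negligible compared with it. Apply Lemma~\ref{lem:segment} to the triples $(x_n,y_n,y_n')$ and $(y_n',x_n',x_n)$. For $\omega$-almost every $n$, it shows that the middle third of $[x_n,y_n']$ lies in $\Nc_M(S_n)\cap\Nc_M(S_n')$. Strong isolation gives $S_n=S_n'$ for $\omega$-almost every $n$.

\subsection{Property (T2)}

Fix $p\in Y$. For $x\neq p$, consider the germ at $p$ of the segment $[p,x]$. By (T1), this germ lies in at most one piece. Define $\theta_p(x)$ to be that piece if there is one, and to be the germ itself otherwise.

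\begin{lemma}
The function $\theta_p$ is locally constant on $Y\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $\dist(x,y)<\dist(x,p)$, so that $p\notin[x,y]$. If $[p,x]$ and $[p,y]$ share a point $q\neq p$, then both have the germ of $[p,q]$. If they do not, then all points of $(p,x]\cup(p,y]$ close to $p$ lie on exactly one side of the triangle $pxy$. By $(*)$ these points belong to one piece. Pieces are closed, so this piece contains both germs.
\end{proof}

Let $\gamma\subset Y$ be a simple loop, and let $x\neq y$ be points of $\gamma$. For $p\in(x,y)$, the set $\gamma\setminus\{p\}$ is connected, so $\theta_p(x)=\theta_p(y)$. The germs of $[p,x]$ and $[p,y]$ differ, so this common value is a piece containing a neighborhood of $p$ in $[x,y]$. By (T1), that piece is locally constant in $p$. Hence all of $[x,y]$ lies in one piece, which must be $\theta_x(y)$.

Finally, $\theta_x$ is constant on the connected set $\gamma\setminus\{x\}$. So one piece contains $\gamma$. This proves (T2) and Theorem~\ref{thm:relhyp}.

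\section{Simplices and Abelian subgroups}\label{sec:groups}

\begin{lemma}\label{lem:fixed}
Let $G\leq\Lambda$ and $p\in\overline\Cc$, and suppose $H(p,gp)\leq r$ for all $g\in G$. Then $G$ fixes a point $q\in\overline\Cc$ with $H(p,q)\leq r$.
\end{lemma}

\begin{proof}
The group $G$ preserves $F=F(p)$. Since $\Aut(F)$ acts properly, the image of $G$ in $\Aut(F)$ has compact closure. Lift this compact group to the linear maps of $\Span F$ that preserve the cone over $F$ and have determinant $\pm1$. Average a lift of $p$ over its Haar measure. The result is a fixed vector over the closed convex hull of $Gp$. That hull lies in $\overline\Cc$ and in the closed $r$-ball about $p$.
\end{proof}

\begin{proposition}\label{prop:invariant}
If some family is strongly isolated and coarsely complete, then so is some $\Lambda$-invariant family.
\end{proposition}

\begin{proof}
Let $\Sc$ be such a family, with constant $D$. For $g\in\Lambda$ and $S\in\Sc$, let $g*S$ be the unique member of $\Sc$ with $gS\preceq g*S$. Then $gS\subset\Nc_D(g*S)$. By uniqueness, $*$ is an action. No element lowers dimension, so every element preserves it. By Lemma~\ref{lem:slide}(2), for each vertex $v$ of $S$ there is a vertex $v'$ of $g*S$ with $H(gv,v')\leq D$. It is unique, since different vertices lie in different faces. So $g*(S,v)=(g*S,v')$ defines an action on such pairs.

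The stabilizer of a pair $(S,v)$ moves $v$ by at most $D$. By Lemma~\ref{lem:fixed}, it fixes a point $w(S,v)\in\overline\Cc$ within $D$ of $v$. Make this choice for one pair in each orbit, and extend it by the rule $w(g*(S,v))=g\,w(S,v)$. Then $H(v,w(S,v))\leq2D$ for every pair. By Lemma~\ref{lem:slide}(1), for fixed $S$ the points $w(S,v)$ are the vertices of a simplex $S^\sharp$ within Hausdorff distance $2D$ of $S$. We have $gS^\sharp=(g*S)^\sharp$, so $\{S^\sharp:S\in\Sc\}$ is the required family.
\end{proof}

The next argument is standard; compare \cite[Section 3.1]{HK}, where it is credited to Ballmann--Brin and to Wise.

\begin{lemma}\label{lem:periodic}
If $S$ belongs to a locally finite invariant family, then $\Stab_\Lambda(S)$ acts co-compactly on $S$ and is virtually $\Zb^{\dim S}$.
\end{lemma}

\begin{proof}
Take a compact set $Q$ with $\Lambda Q=\Cc$, and let $g_1S,\dots,g_lS$ be the translates of $S$ that meet $Q$. For $p\in S$, choose $g\in\Lambda$ with $gp\in Q$. Then $gS=g_iS$ for some $i$, and $g_i^{-1}g\in\Stab_\Lambda(S)$ moves $p$ into $g_i^{-1}Q$. This proves co-compactness.

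The subgroup fixing each vertex has finite index and acts on $S$ by translations, properly and co-compactly. So it maps onto $\Zb^{\dim S}$ with finite kernel. Being finitely generated with finite commutator subgroup, it has a center of finite index. It is therefore virtually $\Zb^{\dim S}$.
\end{proof}

In the other direction, the following statement takes the place of the flat torus theorem.

\begin{proposition}\label{prop:abelian}
Let $A\leq\Lambda$ be Abelian and let $o\in\Cc$. Suppose that every segment with endpoints in $Ao$ lies in $\Nc_r(Ao)$. Then $A$ fixes the vertices of some simplex.
\end{proposition}

\begin{proof}
The group $\wt A$ is Abelian. Call a non-zero vector $v\in K_\Cc$ \emph{good} if
\begin{enumerate}
\item[(i)] $av\asymp v$ for all $a\in\wt A$, and
\item[(ii)] for all $a,b\in\wt A$ there is $c\in\wt A$ with $cv\leq av+bv\leq e^{2r}cv$.
\end{enumerate}
A lift of $o$ is good. If $v$ is good, then so is any non-zero limit of vectors $b_nv$ with $b_n\in\wt A$. Indeed, apply $b_n$ to the inequalities that express (i) and (ii), use commutativity, and pass to the limit.

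We claim that each good $v$ satisfies $v\asymp w$ for some sum $w$ of common eigenvectors of $\wt A$ lying in $K_\Cc$. We use induction on the dimension of $F=F([v])$. If the orbit $A[v]$ is bounded in $F$, as it is when $\dim F=0$, the claim follows from Lemma~\ref{lem:fixed}.

Otherwise take $a_n\in\wt A$ with $H([v],[a_nv])\to\infty$. Scale $a_n$ so that $[v+a_nv]$ is the Hilbert midpoint of the segment from $[v]$ to $[a_nv]$. By (ii), there are $c_n$ with $c_nv\leq v+a_nv\leq e^{2r}c_nv$. Put $b_n=c_n^{-1}$ and $b_n'=c_n^{-1}a_n$. Then
\[
v\leq b_nv+b_n'v\leq e^{2r}v,
\]
and both $[b_nv]$ and $[b_n'v]$ are at distance at least $\frac12H([v],[a_nv])-r$ from $[v]$. Along a subsequence, $b_nv\to u$ and $b_n'v\to u'$ in $K_\Cc$, and $u+u'\asymp v$. Since the distances tend to infinity, neither $u$ nor $u'$ lies over $F$. In particular, neither is zero. So both are good, and they lie over faces of smaller dimension. Applying the inductive hypothesis to each and adding proves the claim.

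The claim for a lift of $o$ gives a sum of common eigenvectors in $K_\Cc$ that lies in $K^\circ$. Delete terms for as long as the sum stays in $K^\circ$. The remaining terms form a frame.
\end{proof}

\section{Proof of Theorem~\ref{thm:ncc}}\label{sec:ncc}

By the \v{S}varc--Milnor lemma, $\Lambda$ is finitely generated, and the orbit map of a point $o\in\Cc$ is a quasi-isometry from $\Lambda$ to $\Cc$.

\subsection{(1) implies (2)}
Combine Theorems~\ref{thm:strong} and~\ref{thm:relhyp}.

\subsection{(2) implies (1) and (3)}\label{sec:two}
By Theorem~\ref{thm:relhyp} and Proposition~\ref{prop:invariant}, some invariant family $\Sc$ is strongly isolated and coarsely complete. It is locally finite and isolated by Corollary~\ref{cor:finite}. Its members are maximal. Indeed, suppose $S\in\Sc$ lies in a simplex $T$, and take $S'\in\Sc$ with $T\preceq S'$. Strong isolation gives $S'=S$, so $\dim T\leq\dim S$ and $T=S$. This proves (1).

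Let $S_1,\dots,S_l$ represent the orbits in $\Sc$, and let $\Gamma_i=\Stab_\Lambda(S_i)$. By Lemma~\ref{lem:periodic}, each $\Gamma_i$ is virtually Abelian of rank at least two, and the sets $g\Gamma_io$ and $gS_i$ are at uniformly bounded Hausdorff distance. The correspondence $g\Gamma_i\mapsto gS_i$ is a bijection from the cosets to $\Sc$. So Theorems~\ref{thm:relhyp} and~\ref{thm:DS}(4) give (3).

\subsection{(3) implies (2)}
Let $\Lambda$ be hyperbolic relative to virtually Abelian subgroups $\Gamma_1,\dots,\Gamma_l$ of rank at least two. By Theorem~\ref{thm:DS}(4), $\Cc$ is hyperbolic relative to the sets $g\Gamma_io$, indexed by the cosets. Let $A_i\leq\Gamma_i$ be Abelian of finite index. By Theorem~\ref{thm:DS}(2), Proposition~\ref{prop:abelian} applies to $A_i$ and gives a simplex $S_i$ whose vertices it fixes. As $A_i$ contains $\Zb^2$ and acts properly by translations on $S_i$, we have $\dim S_i\geq2$.

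Since $S_i$ is $A_i$-invariant, $\Gamma_io$ lies in a bounded neighborhood of $S_i$. By Theorem~\ref{thm:DS}(3), $S_i$ lies in a bounded neighborhood of some $g\Gamma_jo$. By Theorem~\ref{thm:DS}(1), this coset $g\Gamma_j$ is $\Gamma_i$. So $S_i$ and $\Gamma_io$ are at finite Hausdorff distance. Choose a representative $g$ of each coset $g\Gamma_i$. By Theorem~\ref{thm:DS}(4), $\Cc$ is hyperbolic relative to the resulting simplices $gS_i$.

\part{The convex co-compact case}

\section{Proof of Theorem~\ref{thm:cc}}\label{sec:cc}

Now let $\Lambda$ be convex co-compact and let $\Cc=\Cc_\Omega(\Lambda)$. Each simplex lies in a maximal one, because a strict inclusion of simplices raises the dimension. So $\Sc_{\max}$ is coarsely complete, and it is invariant.

\begin{lemma}\label{lem:unique}
If a family $\Sc$ is strongly isolated and coarsely complete, then $\Sc=\Sc_{\max}$.
\end{lemma}

\begin{proof}
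Let $S\in\Sc$ and $x\in\partial S$. We first show that $F(x)\subset\overline S$. Fix $p\in S$ and $y\in F(x)$, and let $z_n\in[p,y)$ converge to $y$. By Observation~\ref{obs:basic}(2), each $z_n$ is within $H(x,y)$ of a point $y_n\in[p,x)\subset S$.

As in \cite[Lemma 4.1]{DGK}, the ray $[p,y)$ lies in $\Cc$. Indeed, along a subsequence there are $g_n\in\Lambda$ with $g_n^{-1}z_n\to z\in\Omega$. Then $H(g_nz,z_n)\to0$, so $g_nz\to y$ by lower semicontinuity, and $y\in\Lc_\Omega(\Lambda)$.

Lemma~\ref{lem:segment}, applied to the triples $(p,y_n,z_n)$, now gives $[p,y)\subset\Nc_M(S)$. By lower semicontinuity, $H(y,\overline S)\leq M$. The constant $M$ does not depend on $y$, so by lower semicontinuity again the same bound holds for all $y\in\overline{F(x)}$. If $y$ is an extreme point of $\overline{F(x)}$, then $F(y)=\{y\}$, so $y\in\overline S$. A compact convex set is the convex hull of its extreme points. Hence $F(x)\subset\overline S$.

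Let $T$ be any simplex of dimension at least two, and take $S\in\Sc$ with $T\preceq S$. By Lemma~\ref{lem:slide}(2), each vertex of $T$ lies in $F(x)$ for some $x\in\partial S$. So $T\subset S$, and therefore $\Sc_{\max}\subset\Sc$. The members of $\Sc$ are maximal by the argument in Section~\ref{sec:two}, so equality holds.
\end{proof}

If (1) holds, then the triple has coarsely isolated simplices. By Theorem~\ref{thm:strong} and Lemma~\ref{lem:unique}, $\Sc_{\max}$ is strongly isolated, so Theorem~\ref{thm:relhyp} gives (2). Clearly (2) implies (3). If (3) holds, then by Theorem~\ref{thm:relhyp} and Lemma~\ref{lem:unique} the family in question is strongly isolated and equals $\Sc_{\max}$. So Corollary~\ref{cor:finite} gives (1). Finally, (3) and (4) are equivalent by Theorem~\ref{thm:ncc}. \qed

\begin{thebibliography}{DGK17}

\bibitem[Ben04]{B2004}
Y.~Benoist, \emph{Convexes divisibles. I}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339--374.

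\bibitem[Bz60]{Benzecri}
J.-P.~Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.

\bibitem[DGK17]{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

\bibitem[DeS04]{DevS}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004), 1--27.

\bibitem[DS05]{DS}
C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology 44 (2005), 959--1058.

\bibitem[Hru04]{Hruska}
G.~C.~Hruska, \emph{Nonpositively curved 2-complexes with isolated flats}, Geom. Topol. 8 (2004), 205--275.

\bibitem[HK05]{HK}
G.~C.~Hruska and B.~Kleiner, \emph{Hadamard spaces with isolated flats}, with an appendix by the authors and M.~Hindawi, Geom. Topol. 9 (2005), 1501--1538. Erratum: arXiv:0811.3193.

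\bibitem[IZ21]{IZflat}
M.~Islam and A.~Zimmer, \emph{A flat torus theorem for convex co-compact actions of projective linear groups}, J. Lond. Math. Soc. (2) 103 (2021), 470--489.

\bibitem[IZ22]{IZstructure}
M.~Islam and A.~Zimmer, \emph{The structure of relatively hyperbolic groups in convex real projective geometry}, arXiv:2203.16596.

\bibitem[IZ23]{IZ}
M.~Islam and A.~Zimmer, \emph{Convex co-compact actions of relatively hyperbolic groups}, Geom. Topol. 27 (2023), 417--511; arXiv:1910.08885.

\bibitem[KL95]{KL}
M.~Kapovich and B.~Leeb, \emph{On asymptotic cones and quasi-isometry classes of fundamental groups of 3-manifolds}, Geom. Funct. Anal. 5 (1995), 582--603.

\bibitem[Mar14]{M}
L.~Marquis, \emph{Around groups in Hilbert geometry}, in: Handbook of Hilbert geometry, Eur. Math. Soc., Z\"urich, 2014, 207--261.

\bibitem[Nus88]{N}
R.~D.~Nussbaum, \emph{Hilbert's projective metric and iterated nonlinear maps}, Mem. Amer. Math. Soc. 75 (1988), no.~391.

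\bibitem[Sis13]{Sisto}
A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. (2) 59 (2013), 165--181.

\bibitem[Wei20]{W}
T.~Weisman, \emph{Dynamical properties of convex cocompact actions in projective space}, arXiv:2009.10994.

\bibitem[Yam04]{Y}
A.~Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004), 41--89.

\end{thebibliography}

\end{document}
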